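\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,esint}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sc}{\mathcal S}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Non-Newtonian fluids under singular forcing]{The exact scope of the unified theory for non-Newtonian fluids under singular forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bul\'{\i}\v{c}ek, Burczak and Schwarzacher proved existence and optimal estimates for the steady non-Newtonian Stokes system with forcing in $L^q_\omega$, for all $q\in(1,\infty)$ and all Muckenhoupt weights, when the stress is linear at infinity. We find the optimal hypothesis. It suffices that the stress be close to some Newtonian law at all large shear rates outside a set of scales of uniform logarithmic density zero. The viscosity may oscillate, vanish at infinity or be unbounded. For frame-indifferent laws of Orlicz growth, in every dimension, this condition is also necessary. We prove uniqueness without differentiability of the stress, in a sharp range of exponents. Outside our class, existence in the optimal space can fail, although distributional solutions exist for all frame-indifferent laws of at least linear growth.
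\end{abstract}

\maketitle

\section{Introduction}
Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain of class $C^1$. We study the system
\begin{equation}\label{sys}
\begin{aligned}
-\dv\Sc(x,\ve(v))+\nabla\pi&=-\dv f&&\text{in }\Omega,\\
\dv v&=0&&\text{in }\Omega,\\
v&=0&&\text{on }\partial\Omega,
\end{aligned}
\end{equation}
for the velocity $v$ and the pressure $\pi$ of a slow steady flow driven by $f:\Omega\to\R^{n\times n}$. The shear rate $\ve(v)=\frac12(\nabla v+\nabla^Tv)$ lies in the space $X$ of symmetric trace-free matrices. We take the stress $\Sc$ to be $X$-valued too, since its trace can be moved into the pressure.

Bul\'{\i}\v{c}ek, Burczak \& Schwarzacher \cite{BBS} built a \emph{unified theory} for \eqref{sys}. It consists of existence and optimal estimates for $f\in L^q_\omega(\Omega)$, for every $q\in(1,\infty)$ and $\omega\in A_q$. They assume that $\Sc$ is monotone and \emph{linear at infinity}, that is, $\Sc(x,D)=\mu D+o(|D|)$ with a fixed $\mu>0$. For uniqueness they also require strict monotonicity and $\partial_D\Sc\to\mu\,\mathrm{Id}$.

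We ask which fluids admit such a theory. The answer is a strictly larger class. For instance, it contains $\Sc(D)=s(|D|)D$ with any of the viscosities
\begin{equation}\label{ex}
\begin{gathered}
s(t)=\log^{\alpha}(e+t)\quad(\alpha\ge-1),\qquad s(t)=2+\sin\log\log(e+t),\\
s(t)=1+\tfrac1{10}\sin^2(\pi\log_2t)\sum\nolimits_{k\ge1}\chi_{[2^{k^2},\,2^{k^2+1}]}(t).
\end{gathered}
\end{equation}

\subsection{Context and main novelties}
The theory of \cite{BBS} extends that of Bul\'{\i}\v{c}ek, Diening \& Schwarzacher \cite{BDS} for elliptic systems. Without linearity at infinity, estimates below the duality exponent are known for $q$ close to that exponent. They go back to Iwaniec \& Sbordone \cite{IS} and Lewis \cite{Lew}; see also Kinnunen \& Zhou \cite{KZ} for the $p$-Laplacian with $p$ near $2$, and Schiffer \& Sharif \cite{SS} for Orlicz growth. Existence for such $q$ is due to Bul\'{\i}\v{c}ek \& Schwarzacher \cite{BS} and, for fluids, to M\^{\i}ndril\u{a} \& Schwarzacher \cite{MS}, who also treat the convective term.

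Negative results have been obtained for scalar equations in the plane. Colombo \& Tione \cite{CT} disproved uniqueness of very weak solutions for the $p$-Laplacian, and Schikorra \cite{Sch} disproved the corresponding estimate. Johansson \cite{Joh} and Vincent \cite{Vin} gave examples with linear growth. The closest work to ours is that of Schikorra \& Vincent \cite{SV}. They consider $\dv A(\nabla u)=\dv F$ in the disc, with $A$ of linear growth, and \emph{assume that $A(t\,\cdot)/t$ converges} as $t\to\infty$. They show that the $L^q$ estimates hold for all $q$ exactly when the limit is linear and non-degenerate.

We assume neither a limit nor linear growth. Our contributions are:
\begin{itemize}
\item[(i)] the full weighted theory under a condition much weaker than linearity at infinity;
\item[(ii)] the necessity of this condition for frame-indifferent fluids;
\item[(iii)] a uniqueness criterion with a sharp threshold;
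\item[(iv)] existence and non-existence results when the condition fails.
\end{itemize}

\subsection{Main results}
Fix $0<a\le1\le b$ and an increasing homeomorphism $\phi$ of $[0,\infty)$ with $\phi(1)=1$ and
\begin{equation}\label{phi}
K^a\phi(t)\le\phi(Kt)\le K^b\phi(t)\qquad(K\ge1,\ t>0).
\end{equation}
In \cite{BBS} one has $\phi(t)=t$. For a power-law fluid, $\phi(t)=t^{p-1}$.

\begin{assumption}\label{A}
The map $\Sc:\Omega\times X\to X$ is Carath\'eodory and monotone in $D$. There are $c_0,c_1,c_2>0$ with
\[
\Sc(x,D)\cdot D\ge c_0\phi(|D|)|D|-c_2,\qquad|\Sc(x,D)|\le c_1\phi(|D|)+c_2 .
\]
\end{assumption}

The distance of $\Sc$ from the Newtonian laws at the scale $\lambda\ge1$ is
\[
\beta(\lambda):=\inf_{\mu\in\R}\ \esssup_{x\in\Omega}\ \sup_{|D|\le\lambda}\frac{|\Sc(x,D)-\mu D|}{\phi(\lambda)}\ \le c_1+c_2 .
\]

\begin{assumption}\label{N}
The stress is \emph{Newtonian at almost all scales}:
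\[
\lim_{L\to\infty}\ \sup_{i\in\mathbb N}\ \frac1L\sum_{k=i+1}^{i+L}\beta(2^k)=0 .
\]
\end{assumption}

Uniqueness needs a condition on increments, with a parameter $\theta\in[0,1]$.

\begin{assumption}\label{U}
The map $\Sc(x,\cdot)$ is strictly monotone. There are numbers $\mu_\Lambda$, uniformly comparable to $\phi(\Lambda)/\Lambda$, and for every $\delta>0$ a constant $C_\delta$, such that for a.e.\ $x$, all $\Lambda\ge1$ and all $|D_1|,|D_2|\le\Lambda$,
\[
|\Sc(x,D_1)-\Sc(x,D_2)-\mu_\Lambda(D_1-D_2)|\le\mu_\Lambda\big(\delta|D_1-D_2|+C_\delta\Lambda^\theta\big).
\]
\end{assumption}

We call a solution \emph{admissible} if $|\nabla v|+\phi(|\nabla v|)+|\pi|\in L^s(\Omega)$ for some $s>1$. The remaining definitions are in Section~\ref{sec:def}.

\begin{theorem}\label{main}
Let Assumptions~\ref{A} and~\ref{N} hold. Let $1<q<\infty$, $\omega\in A_q$ and $f\in L^q_\omega(\Omega)$. Then \eqref{sys} has an admissible solution, and every admissible solution satisfies
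\begin{equation}\label{est}
\|\phi(|\nabla v|)\|_{L^q_\omega(\Omega)}+\|\pi\|_{L^q_\omega(\Omega)}\le C\,\big\|1+|f|\big\|_{L^q_\omega(\Omega)},
\end{equation}
with $C$ depending only on $q$, $A_q(\omega)$, $\Omega$ and $\Sc$.

Suppose that Assumption~\ref{U} holds too. If $\theta\le\frac12$, the admissible solution is unique. If $\theta>\frac12$, it is unique whenever $f\in L^q(\Omega)$ with $q>2\theta$.
\end{theorem}

\begin{rem}[Admissible stress tensors]
A stress that is linear at infinity has $\phi(t)=t$ and $\beta(\lambda)\to0$. The uniqueness hypothesis of \cite{BBS} implies Assumption~\ref{U} with $\theta=0$, by \cite[Lemma~4.1]{BDS}. Thus Theorem~\ref{main} contains \cite[Theorems~1.4 and~1.5]{BBS}.

A continuous monotone law $s(|D|)D$ has $\beta(\lambda)\to0$ whenever $s$ is slowly varying, that is, $s(Kt)/s(t)\to1$ as $t\to\infty$ for each $K>0$. This follows from Karamata's representation and uniform convergence theorems, and it covers the first line of \eqref{ex}. In the last example of \eqref{ex}, $\beta$ does not tend to zero, but Assumption~\ref{N} holds.

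Assumption~\ref{U} holds for every strictly monotone law with
\begin{equation}\label{rem}
|\Sc(x,D)-\mu D|\le C(1+|D|)^\theta,\qquad\mu>0,\quad\theta<1.
\end{equation}
For these laws we obtain uniqueness at $q=2\theta>1$ as well. The assumption also holds, with $\theta=\frac12$, for the unbounded viscosity $\log\log(e^e+t)$.
\end{rem}

We say that $\Sc$ is \emph{frame-indifferent} if it does not depend on $x$ and $\Sc(RDR^T)=R\,\Sc(D)R^T$ for all $R\in O(n)$. This is the standard physical requirement on a homogeneous fluid. Under it, Assumption~\ref{N} cannot be weakened at all.

\begin{theorem}\label{iff}
Let $\Sc$ be frame-indifferent and satisfy Assumption~\ref{A}. The following are equivalent.
\begin{itemize}
\item[(i)] Assumption~\ref{N} holds.
\item[(ii)] The existence statement and the estimate of Theorem~\ref{main} hold for all $q\in(1,\infty)$ and $\omega\in A_q$.
\item[(iii)] There are exponents $q>1$ arbitrarily close to $1$ such that $\|\phi(|\nabla v|)\|_{L^1}\le C_q(1+\|f\|_{L^q})$ for all solutions with $v\in C_c^\infty(\Omega)$ and $\pi,f\in C_c(\Omega)$.
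\end{itemize}
\end{theorem}

In particular, no power law with $p\ne2$ has a unified theory, because its $\beta$ is a positive constant. The next theorem shows that existence can fail too, and that the threshold $2\theta$ is sharp.

\begin{theorem}\label{sharp}
There are Lipschitz, strongly monotone laws $\Sc(D)=s(|D|)D$ of the following two kinds.
\begin{itemize}
\item[(a)] A law such that, for every $q>1$ close to $1$, some $f\in L^q(\Omega)$ admits no solution with $v\in W^{1,q}_0(\Omega)$.
\item[(b)] Given $1<q<2\theta<2$, a smooth law satisfying \eqref{rem} such that some $f\in L^q(\Omega)$ admits two solutions in $W^{1,q}_0(\Omega)\times L^q(\Omega)$.
\end{itemize}
\end{theorem}

By (b), linearity at infinity and strict monotonicity do not imply uniqueness for any $q<2$. Mere existence, on the other hand, needs no asymptotic structure.

\begin{theorem}\label{free}
Let $\Sc$ be frame-indifferent and satisfy Assumption~\ref{A} with $\inf_{t\ge1}\phi(t)/t>0$. Then \eqref{sys} has a distributional solution for every $f\in L^q(\Omega)$, $q>1$.

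If moreover $\liminf_{\lambda\to\infty}\beta(\lambda)>0$, as for power laws with $p>2$, then for every $q>1$ close to $1$ the solution can be chosen with $\|\Sc(\ve(v))\|_{L^q}+\|\pi\|_{L^q}\le C(1+\|f\|_{L^q})$.
\end{theorem}

\subsection{Main technical results}
The absorption argument of \cite{BBS} compares \eqref{sys} with one linear system. We use a different linear system on each level set, and coercivity carries the estimate across the scales where none is available. For a solution $v$ and $\lambda\ge1$, put
\[
g:=\max\{1,|\ve(v)|\},\qquad u_\lambda:=\max\Big\{\frac g\lambda,\frac{\phi(g)}{\phi(\lambda)}\Big\}\qquad\text{in }\Omega.
\]
All functions on $\Omega$ are extended by zero.

\begin{theorem}[Gain of integrability near $L^1$]\label{gain}
Let Assumptions~\ref{A} and~\ref{N} hold. Let $1<m<r$ with $r'>\max\{n,1+b,1+1/a\}$, and let $(v,\pi)$ be an admissible solution with $f\in L^r(\Omega)$.
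\begin{itemize}
\item[(i)] If $\phi(\lambda)=1+\|f\|_{L^r}$, then $\|u_\lambda\|_{L^m}\le C$.
\item[(ii)] If a ball $B$ and $\lambda\ge1$ satisfy
\[
\fint_{3B}\Big(\frac{|\nabla v|}\lambda+\frac{\phi(g)+|\pi|}{\phi(\lambda)}+\frac{|f|^r}{\phi(\lambda)^r}\Big)\le K_0,
\qquad\text{then}\qquad\fint_Bu_\lambda^m\le C .
\]
\end{itemize}
The constants depend only on $m,r,\Omega,\Sc$ and $K_0$.
\end{theorem}

For necessity we work with states $z=(D,\tau)\in X\times X$ and their \emph{defect} $e(z):=\tau-\Sc(D)$. For a linear law, oscillations cannot lower the mean of $|e|$. We show that every non-Newtonian scale lowers it by a fixed factor.

\begin{theorem}[Reduction of the defect]\label{red}
Let $\Sc$ be frame-indifferent and satisfy Assumption~\ref{A}. For every $\epsilon>0$ there are $\gamma\in(0,1)$ and $\Gamma\ge2$ with the following property. Suppose that
\[
\lambda\ge\Gamma,\qquad\beta(\lambda)\ge\epsilon,\qquad|D|\le\lambda/\Gamma,\qquad|e(z)|\le\phi(\lambda).
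\]
Then there is a laminate $\nu$ with barycentre $z=(D,\tau)$, supported in the set $\{|D'|\le\Gamma\lambda,\ |e|\le\Gamma\phi(\lambda)\}$, such that
\[
\int|e|\,d\nu\le(1-\gamma)|e(z)|,\qquad\cost(\nu)\le C\Big(1+\frac\lambda{\phi(\lambda)}\Big)|e(z)| .
\]
\end{theorem}

Iterating this gives a branching variant of Faraco's staircase laminates \cite{Far}, see also \cite{CT,KMSX}. The idea of reading the remaining defect as a forcing is Schikorra's \cite{Sch}.

\subsection{Further research}
Three questions remain open. We do not characterize anisotropic laws, for which scalar viscosities are too small a comparison class. Assumption~\ref{U} has the sharp exponent but is not necessary, and we do not know whether uniqueness holds in the full range for $s(t)=\log(e+t)$. Finally, for power laws with $p>2$, existence in the optimal space is now known for $q$ near $1$ and, by \cite{MS} for $n=3$, near $p'$. We do not treat the exponents in between.

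\section{Preliminaries}
\subsection{Structure of the paper}
Section~\ref{sec:reg} recalls the linear theory and derives \eqref{est} from Theorem~\ref{gain}. Section~\ref{sec:tech} proves Theorems~\ref{gain} and~\ref{red}; from Section~\ref{sec:reg} it uses only the linear results. Section~\ref{sec:main} completes the proofs of the main theorems.

\subsection{Basic notation and definitions}\label{sec:def}
We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$, $T^\circ$ for the trace-free part of $T$, and $\zeta\odot\xi$ for the symmetric part of $\zeta\otimes\xi$. The norm of $W^{-1,q}$ is dual to $\|\nabla\cdot\|_{q'}$.

A \emph{distributional solution} is a pair $(v,\pi)\in W^{1,1}_0(\Omega)\times L^1(\Omega)$ with $\dv v=0$, $\int_\Omega\pi=0$ and $\Sc(\cdot,\ve(v))\in L^1(\Omega)$, which satisfies the first equation of \eqref{sys} in distributions.

A \emph{simple shear} is a matrix $\zeta\odot\xi$ with $\zeta\perp\xi$. Let $z_1-z_2$ be either $(H,0)$ with $H$ a simple shear, or $(0,E)$ with $E\in X$. A \emph{splitting} replaces an atom of mass $\mathfrak m$ at $\vartheta z_1+(1-\vartheta)z_2$ by $\mathfrak m\vartheta\delta_{z_1}+\mathfrak m(1-\vartheta)\delta_{z_2}$. Its cost is $2\mathfrak m\vartheta(1-\vartheta)|z_1-z_2|$. A \emph{laminate} $\nu$ with barycentre $z$ arises from $\delta_z$ by finitely many splittings, and $\cost(\nu)$ is the sum of their costs. Thus $\int|z'-z|\,d\nu(z')\le\cost(\nu)$. If only the first component is split, we regard $\nu$ as a measure on $X$ and call it a \emph{shear laminate}.

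\subsection{Good scales}
Let $c_*=\max\{4/c_0,\,2c_1+c_0\}$, $N\ge2$ and $0<\delta<1$. We call $\lambda\ge1$ \emph{$(N,\delta)$-good} if there is $\mu>0$ with
\begin{equation}\label{good}
\begin{aligned}
c_*^{-1}\phi(t)\le\mu t&\le c_*\phi(t)&&\text{for }\lambda\le t\le N\lambda,\\
|\Sc(x,D)-\mu D|&\le\delta\mu\lambda&&\text{for }|D|\le N\lambda\text{ and a.e. }x.
\end{aligned}
\end{equation}

\begin{lemma}\label{scales}
Let Assumptions~\ref{A} and~\ref{N} hold.
\begin{itemize}
\item[(i)] Given $N$, $\delta$, $\Gamma\ge2$ and $\kappa>0$, there is $C$ such that every sequence $1\le\lambda_1<\dots<\lambda_L$ with $2\le\lambda_{j+1}/\lambda_j\le\Gamma$ has at most $\kappa L+C$ terms that are not $(N,\delta)$-good.
\item[(ii)] For every $\epsilon>0$ and all $K,\lambda\ge1$,
\begin{equation}\label{alin}
C_\epsilon^{-1}K^{1-\epsilon}\le\phi(K\lambda)/\phi(\lambda)\le C_\epsilon K^{1+\epsilon}.
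\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
There is $t_0$ such that $\frac{c_0}2\phi(t)\le\Sc(x,D)\cdot D/t\le2c_1\phi(t)$ whenever $|D|=t\ge t_0$. Put $\epsilon_0=\delta N^{-b}/c_*$. If $\beta(N\lambda)<\epsilon_0$, then for some $\mu$ we have $|\Sc(x,D)-\mu D|\le\delta\phi(\lambda)/c_*$ on $|D|\le N\lambda$. For $\lambda\ge t_0$ this gives \eqref{good}.

Hence, if $\lambda_j\ge t_0$ is not good, then $\beta(2^{k_j})\ge2^{-b}\epsilon_0$ for $k_j=\lceil\log_2(N\lambda_j)\rceil$. The $k_j$ are distinct and lie in a block of at most $1+L\log_2\Gamma$ consecutive integers. So Assumption~\ref{N} gives (i).

For (ii), apply (i) to $\lambda_j=N^j\lambda$. The number $|\log\frac{\phi(N\lambda_j)}{N\phi(\lambda_j)}|$ is at most $2\log c_*$ if $\lambda_j$ is good, and at most $b\log N$ in any case. For $N^L\le K<N^{L+1}$ we obtain
\[
\Big|\log\frac{\phi(K\lambda)}{K\phi(\lambda)}\Big|\le2L\log c_*+(\kappa L+C)\,b\log N .
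\]
This is at most $\epsilon\log K+C$ if $N$ is large and $\kappa$ is small.
\end{proof}

By \eqref{alin}, for every $\alpha>1$, $t\ge0$ and $\lambda\ge1$,
\begin{equation}\label{conv}
\frac t\lambda\le1+C_\alpha\Big(\frac{\phi(t)}{\phi(\lambda)}\Big)^\alpha,\qquad\frac{\phi(t)}{\phi(\lambda)}\le1+C_\alpha\Big(\frac t\lambda\Big)^\alpha .
\end{equation}

\subsection{Muckenhoupt weights}\label{sec:w}
Let $M$ be the uncentred maximal operator over balls, and $M_sh=(M|h|^s)^{1/s}$. A weight belongs to $A_q$ if $A_q(\omega):=\sup_B\fint_B\omega\,(\fint_B\omega^{1-q'})^{q-1}<\infty$. We use the following facts from \cite[Chapter~V]{Ste}, with constants controlled by $q$ and $A_q(\omega)$.

The measure $\omega\,dx$ is doubling. There is $\vartheta>0$ such that $\omega(E)\le C(|E|/|Q|)^\vartheta\omega(Q)$ for subsets $E$ of a cube $Q$. For $r>1$ close to $1$, the operator $M_r$ is bounded on $L^q_\omega$; in particular $L^q_\omega(\Omega)\subset L^r(\Omega)$. Finally, $(Mh)^{s-q}\in A_q$ if $1<s<q$ and $0\ne h\in L^1$.

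\subsection{Realization of laminates}
The next lemma adapts a standard construction, see M\"uller \& \v{S}ver\'ak \cite{MSv}.

\begin{lemma}\label{real}
Let $\nu=\sum\nu_i\delta_{z_i}$ be a laminate with barycentre $z$, let $O$ be bounded and open, and let $\epsilon>0$. There are a solenoidal $w\in C_c^\infty(O)$ and a symmetric divergence-free $T\in C_c^\infty(O)$ with the following properties. The field $z+(\ve(w),T^\circ)$ stays within distance $1$ of the convex hull of the $z_i$. It equals $z_i$ on an open set of measure at least $(\nu_i-\epsilon)|O|$. Moreover, $\fint_O(|\nabla w|+|T|)\le C(n)\cost(\nu)+\epsilon$.
\end{lemma}

\begin{proof}
Consider one splitting $z=\vartheta z_1+(1-\vartheta)z_2$. Take a smooth $1$-periodic $h$ with $-\vartheta\le h''\le1-\vartheta$, such that $h''$ equals $1-\vartheta$ and $-\vartheta$ on intervals of lengths almost $\vartheta$ and $1-\vartheta$. Take $\eta\in C_c^\infty(O;[0,1])$ equal to $1$ on an open set of almost full measure. For a unit vector $\xi$ and $\zeta\perp\xi$, set
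\[
\psi=k^{-2}\eta(x)\,h(k\,\xi\cdot x),\qquad\partial^\perp_\zeta=\zeta\,(\xi\cdot\nabla)-\xi\,(\zeta\cdot\nabla).
\]

If $z_1-z_2=(\zeta\odot\xi,0)$, let $w=\partial_\zeta^\perp\psi$ and $T=0$. Then $\dv w=0$ and $\nabla w=\eta h''\zeta\otimes\xi+O(1/k)$.

If $z_1-z_2=(0,E)$, write $E=\sum e_i\,\zeta_i\otimes\zeta_i$ with orthonormal $\zeta_i$. Let $\xi=\zeta_n$, $w=0$ and $T=\sum_{i<n}(e_i-e_n)\,\partial^\perp_{\zeta_i}\otimes\partial^\perp_{\zeta_i}\psi$. Then $\dv T=0$ and $T=\eta h''(E-e_n\mathrm{Id})+O(1/k)$.

In both cases the remainder vanishes where $\eta\equiv1$, so a large $k$ proves the claim. For further splittings, repeat this in the open sets where the state is constant.
\end{proof}

\section{Regularity estimate}\label{sec:reg}
\begin{theorem}\label{apriori}
Under Assumptions~\ref{A} and~\ref{N}, every admissible solution with $f\in L^q_\omega(\Omega)$, $\omega\in A_q$, satisfies \eqref{est}.
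\end{theorem}

Monotonicity plays no role in this theorem, and only the unweighted linear theory is needed.

\subsection{$L^q$-theory for linear Stokes}
We quote the following from Galdi, Simader \& Sohr \cite{GSS}. Let $1<q<\infty$, $\ell\in W^{-1,q}(\Omega)$, and let $k\in L^q(\Omega)$ have mean zero. Then
\begin{equation}\label{lin}
-\dv\ve(w)+\nabla p=\ell,\qquad\dv w=k
\end{equation}
has exactly one solution $(w,p)\in W^{1,q}_0\times L^q$ with $\int p=0$, and $\|\nabla w\|_q+\|p\|_q\le C(\|\ell\|_{W^{-1,q}}+\|k\|_q)$. By uniqueness, the solution does not depend on $q$.

For $\ell=-\dv F$ and $k=0$ we write $\mathcal TF=(\nabla w,p)$ and $PF=\ve(w)$. Both operators are bounded on every $L^q$, and $\|PF\|_q\le C\|\dv F\|_{W^{-1,q}}$. The operator $P$ fixes $\ve(w)$ for solenoidal $w\in W^{1,q}_0$, and it annihilates the fields $p\,\mathrm{Id}$. For symmetric $F\in L^q$ and $G\in L^{q'}$ we have $\int PF\cdot G=\int F\cdot PG$. Therefore
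\begin{equation}\label{pair}
\int_\Omega F\cdot G=\int_\Omega PF\cdot G+\int_\Omega F\cdot(I-P)G .
\end{equation}

We also use Korn's inequality and the de Rham--Ne\v{c}as theorem. The latter says that if $F\in L^q$ annihilates the gradients of solenoidal test functions, then $\dv F=\nabla p$ with $\int p=0$ and $\|p\|_q\le C\|F\|_q$.

\begin{lemma}[Localization]\label{loc}
Let $1\le m<r<\infty$ with $\frac1m-\frac1r<\frac1n$. Let $B$ be a ball of radius $R$, and let $\eta\in C_c^\infty(2B)$ satisfy $|\nabla\eta|\le A/R$. Suppose that $w\in W^{1,m}_0(\Omega)$ and $T\in L^m(\Omega)$ are divergence-free in $\Omega$. Then there is a solenoidal $\tilde w\in W^{1,m}_0(\Omega)$ such that
\begin{align*}
\|\eta\nabla w-\nabla\tilde w\|_r&\le CA|B|^{\frac1r}\Big(\fint_{3B}|\nabla w|^m\Big)^{\frac1m},\\
\|\dv(\eta T)\|_{W^{-1,r}}&\le CA|B|^{\frac1r}\Big(\fint_{3B}|T|^m\Big)^{\frac1m}.
\end{align*}
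\end{lemma}

\begin{proof}
Let $\bar w=\fint_{3B}w$ if $2B\subset\Omega$, and $\bar w=0$ otherwise. In the second case $|3B\setminus\Omega|\ge c|B|$. So in both cases the Sobolev--Poincar\'e inequality gives
\[
\Big(\fint_{3B}|w-\bar w|^r\Big)^{1/r}\le CR\Big(\fint_{3B}|\nabla w|^m\Big)^{1/m}.
\]
We obtain $\tilde w$ by subtracting from $\eta(w-\bar w)$ the solution of \eqref{lin} with $\ell=0$ and $k=(w-\bar w)\cdot\nabla\eta$.

For $\varphi\in C_c^\infty(\Omega)$ we have $\int\eta T\cdot\nabla\varphi=-\int T\cdot((\varphi-\bar\varphi)\otimes\nabla\eta)$. Apply H\"older's inequality and then the inequality above to $\varphi$, with $(r',m')$ in place of $(m,r)$.
\end{proof}

\begin{lemma}\label{harm}
Let $F\in L^s(\Omega)$, $s>1$, vanish on $3^nB$, where $|B|\le C_0$. Then for every $r\in(1,\infty)$,
\[
\Big(\fint_B|\mathcal TF|^r\Big)^{1/r}\le C(r,C_0,\Omega)\fint_{3^nB}|\mathcal TF| .
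\]
\end{lemma}

\begin{proof}
Let $\mathcal TF=(\nabla w,p)$. Apply Lemma~\ref{loc} with $T=\ve(w)-p\,\mathrm{Id}-F$ and $\eta=1$ on $B$. Since $\eta F=0$, the pair $(\tilde w,\eta p-\fint_\Omega\eta p)$ solves \eqref{lin} with $k=0$ and $\ell=-\dv(\eta T)-\dv(\ve(\tilde w)-\eta\ve(w))$. The constant $\fint_\Omega\eta p$ has $L^r$ norm at most $C|B|^{1/r}\fint_{3B}|p|$. Hence
\[
\Big(\fint_B|\mathcal TF|^r\Big)^{1/r}\le C\Big(\fint_{3B}|\mathcal TF|^m\Big)^{1/m}\qquad\text{if }0<\tfrac1m-\tfrac1r<\tfrac1n .
\]
Here $L^m$ integrability is needed only on $3B$, as the proof of Lemma~\ref{loc} shows. Now use this inequality $n$ times.
\end{proof}

\subsection{Proof of Theorem~\ref{apriori}}
We use a good-$\lambda$ argument in the manner of Caffarelli \& Peral \cite{CP}, but only at the good scales.

Fix $r>1$ such that Theorem~\ref{gain} applies and $M_r$ is bounded on $L^q_\omega$. Fix $1<s_1<s_2<s_3<r$ and put
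\[
U=(1+\phi(|\nabla v|)+|\pi|)\chi_\Omega,\quad G=M_{s_1}U,\quad F=M_rf,\quad y_0=\Big(\fint_\Omega U^{s_1}\Big)^{1/s_1}.
\]

\emph{Step 1. The lowest level.} Let $\phi(\lambda)=1+\|f\|_r$. Theorem~\ref{gain}(i) and the inequalities of Korn and Ne\v{c}as give $\|\nabla v\|_{s_2}\le C\lambda$ and $\|\pi\|_{s_2}\le C\phi(\lambda)$. By \eqref{conv}, $1\le y_0\le C(1+\|f\|_r)$. The set $\{G>y_0\}$ lies in a ball $B_\Omega\supset\Omega$ that depends only on $\Omega$. Since $F\ge c\|f\|_r$ on $\Omega$ and $\omega$ is doubling,
\begin{equation}\label{low}
y_0^q\,\omega(B_\Omega)\le C\int_\Omega(1+|f|)^q\omega .
\end{equation}

\emph{Step 2. A good level.} We claim that there are $K\ge2^b$, $N$ and $\delta$ such that
\begin{equation}\label{gl}
\omega(\{G>Ky\})\le K^{-2q}\omega(\{G>y\})+\omega(\{F>\delta y\})
\end{equation}
whenever $y=\phi(\lambda)\ge y_0$ and $\lambda$ is $(N,\delta)$-good. In this step the constants do not depend on $K,N,\delta$.

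Let $Q$ be a Whitney cube of $\{G>y\}$ containing a point where $F\le\delta y$. There is a ball $B\supset Q$ with $|B|\le C|Q|$ that meets $\{G\le y\}$. Every ball $\tilde B\supset B$ therefore satisfies
\begin{equation}\label{av}
\fint_{\tilde B}U^{s_1}\le y^{s_1},\qquad\fint_{\tilde B}|f|^r\le(\delta y)^r,\qquad\fint_{\tilde B}|\nabla v|\le C\lambda,
\end{equation}
the last bound by \eqref{conv}. With $B^*=3^{n+1}B$, Theorem~\ref{gain}(ii) gives $\fint_{B^*}u_\lambda^{s_3}\le C$.

Take $\mu$ from \eqref{good} and rewrite \eqref{sys} as
\[
Z:=\Big(\frac{\nabla v}\lambda,\frac\pi{\mu\lambda}\Big)=\mathcal TH,\qquad H:=\frac{f+\mu\ve(v)-\Sc(x,\ve(v))}{\mu\lambda}.
\]
By \eqref{good}, $|H|\le C|f|/y+\delta+Cu_\lambda\chi_{\{u_\lambda>N\}}$. Hence $Z_1:=\mathcal T(H\chi_{B^*})$ satisfies
\[
\|Z_1\|_{s_2}^{s_2}\le C(\delta+N^{s_2-s_3})|B| .
\]
By Lemma~\ref{harm} and \eqref{av}, $Z_2:=Z-Z_1$ satisfies $\fint_{3B}|Z_2|^l\le C_l$ for every finite $l$.

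By \eqref{conv}, $U/y\le C(1+|Z_1|^{s_2/s_1}+|Z_2|^{s_2/s_1})$. If $K>3^n$, $x\in Q$ and $G(x)>Ky$, then \eqref{av} forces $M_{s_1}(U\chi_{3B})(x)>Ky$. We use the weak $(1,1)$ bound of $M$ for the term with $Z_1$, and the strong bounds for the term with $Z_2$. For large $K$ this gives
\[
|Q\cap\{G>Ky\}|\le C\big(\delta+N^{s_2-s_3}+C_lK^{-l}\big)|Q| .
\]
Choose $l=3q/\vartheta$, with $\vartheta$ from Section~\ref{sec:w}. Then choose $K$ large, and finally $N$ large and $\delta$ small. We get $\omega(Q\cap\{G>Ky\})\le K^{-2q}\omega(Q)$. Summing over $Q$ proves \eqref{gl}.

\emph{Step 3. Summation.} Let $y_j=K^jy_0=\phi(\lambda_j)$, and set
\[
\mathsf a_j=y_j^q\,\omega(\{G>y_j\}),\qquad\mathsf b_j=y_j^q\,\omega(\{F>\delta y_j\}).
\]
Then $\mathsf a_{j+1}\le\gamma_j\mathsf a_j+K^q\mathsf b_j$. Here $\gamma_j=K^{-q}$ if $\lambda_j$ is good, by \eqref{gl}, and $\gamma_j=K^q$ otherwise, trivially.

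By \eqref{phi}, $2\le\lambda_{j+1}/\lambda_j\le K^{1/a}$. Lemma~\ref{scales}(i) with $\kappa=\frac14$ shows that any $L$ consecutive factors $\gamma_j$ have product at most $CK^{-qL/2}$. Therefore
\[
\sum_j\mathsf a_j\le C\mathsf a_0+C\sum_j\mathsf b_j\le C\mathsf a_0+C\int F^q\omega .
\]
Since $\int_\Omega U^q\omega\le y_0^q\omega(\Omega)+K^q\sum\mathsf a_j$, the theorem follows from \eqref{low}. \qed

\section{Proofs of the technical results}\label{sec:tech}
\subsection{Gain of integrability}
We prove Theorem~\ref{gain}. We have $g+\phi(g)\in L^{s_0}$ for some $s_0\in(1,m]$; put $s=(1+s_0)/2$. The constants below depend on $s_0$. This is harmless, because once (i) is known the argument can be repeated with $s_0=m$.

\subsubsection*{Step 0. Set-up}
Fix $r_1\in(m,r)$. Let $N\ge2$ be a number to be chosen, and put
\[
\lambda_j=N^j\lambda,\quad B_j=\big(2-\tfrac1{j+1}\big)B,\quad\Psi(t)=\min\{t^s,t^{r'}\},\quad J_j=\int_{B_j}\Psi(u_{\lambda_j}).
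\]
For (i), replace all balls by $\Omega$ and all cut-off functions by $1$. Since $u_{\lambda_j}\le N^bu_{\lambda_{j+1}}$, we always have
\begin{equation}\label{bad}
J_j\le N^{br'}J_{j+1}.
\end{equation}
We shall prove that, if $\lambda_j$ is $(N,N^{-r'})$-good, then
\begin{equation}\label{rec}
J_j\le C_1N^sJ_{j+1}+CE_j,\qquad E_j:=N^{-jr_1}|B|,
\end{equation}
with $C_1$ independent of $N$.

Fix such a $j$ and the corresponding $\mu$. Write
\[
u=u_{\lambda_j},\qquad d=\ve(v)/\lambda_j,\qquad\sigma=\Sc(x,\ve(v))/(\mu\lambda_j).
\]
Then $|d|+|\sigma|\le Cu$, and $u\le c_*^2Nu_{\lambda_{j+1}}$ by \eqref{good}.

Let $B'$ be the ball halfway between $B_j$ and $B_{j+1}$. We use cut-off functions $0\le\eta\le1$ between $B_j$ and $B'$, and between $B'$ and $B_{j+1}$. Lemma~\ref{loc} applies to them with lower exponent $1$, $A=C(j+1)^2$, $w=v$ and $T=\Sc-f-\pi\,\mathrm{Id}$. Note that
\[
(I-P)(\eta\ve(v))=(I-P)(\eta\ve(v)-\ve(\tilde w)),\qquad P(\eta\Sc)=P(\eta T)+P(\eta f).
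\]
The hypothesis of (ii) and \eqref{alin}, with $(1-\epsilon)r>r_1$, now give
\begin{equation}\label{err}
\|(I-P)(\eta d)\|_r^r+\|P(\eta\sigma)\|_r^r\le C(j+1)^{2r}N^{-j(1-\epsilon)r}|B|\le CE_j .
\end{equation}
In case (i), \eqref{err} follows directly from $Pd=d$ and $P\Sc=Pf$.

\subsubsection*{Step 1. Coercivity controls the low part}
Let $\eta=1$ on $B_j$, with support in $B'$. Put
\[
I_0=\int_{\{u\le1\}}\eta^2u^{r'},\qquad I_1=\int_{B'\cap\{u>1\}}u^s,
\]
so that $J_j\le I_0+I_1$. Split $\eta d=d_0+d_1$ and $\eta\sigma=\sigma_0+\sigma_1$, where the index $0$ marks the restriction to $\{u\le1\}=\{g\le\lambda_j\}$.

On this set, \eqref{phi} and $r'\ge\max\{1+b,1+1/a\}$ give $u^{r'}\le g\phi(g)/(\lambda_j\phi(\lambda_j))$. Moreover $\lambda_j\phi(\lambda_j)\ge N^{j(1+a)}\ge N^{jr}$. So the coercivity of $\Sc$ yields
\[
cI_0\le\int\sigma_0\cdot d_0+CE_j .
\]
By \eqref{pair},
\[
\int\sigma_0\cdot d_0=\int\big(P(\eta\sigma)-P\sigma_1\big)\cdot d_0+\int\sigma_0\cdot\big((I-P)(\eta d)-(I-P)d_1\big).
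\]
We have $\|d_1\|_s^s+\|\sigma_1\|_s^s\le CI_1$. Since $s'>r'>2$, we also have $\|d_0\|_l^l+\|\sigma_0\|_l^l\le CI_0$ for $l=r'$ and $l=s'$. H\"older's inequality and \eqref{err} give
\[
I_0\le C\big(E_j^{1/r}I_0^{1/r'}+I_1^{1/s}I_0^{1/s'}+E_j\big).
\]
By Young's inequality, $J_j\le C(I_1+E_j)$.

\subsubsection*{Step 2. The linear theory controls the next $\log_2N$ scales}
Now let $\eta=1$ on $B'$, with support in $B_{j+1}$. Split $\eta(d-\sigma)=R_0+R_1$, where $R_0$ is the restriction to $\{g\le\lambda_{j+1}\}$. By \eqref{good}, $|R_0|\le N^{-r'}$. Also $|R_0|+|R_1|\le CNu_{\lambda_{j+1}}$. Hence
\[
\int|R_0|^{r'+1}\le CJ_{j+1},\qquad\int|R_1|^s\le CN^sJ_{j+1}.
\]
On $B'$ we have
\[
d=PR_0+PR_1+R_2,\qquad R_2:=P(\eta\sigma)+(I-P)(\eta d).
\]
Where $\lambda_j<g\le\lambda_{j+1}$, we have $|d|>1$ and $u\le c_*^2|d|$. At such a point one of the three terms has modulus at least $|d|/3\ge1/3$, so
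\[
u^s\le C\big(|PR_0|^{r'+1}+|PR_1|^s+|R_2|^r\big).
\]
Where $g>\lambda_{j+1}$, we simply have $u^s\le CN^s\Psi(u_{\lambda_{j+1}})$. Integration gives $I_1\le CN^sJ_{j+1}+CE_j$. Together with Step~1, this proves \eqref{rec}.

\subsubsection*{Step 3. Iteration}
Choose $\epsilon>0$ with $s+2\epsilon<(1-\epsilon)s_0$ and $m(1+\epsilon)<r_1$. Choose $N$ with $C_1\le N^\epsilon$. Apply Lemma~\ref{scales}(i) with $\kappa=\epsilon/(br')$. Any $L$ consecutive factors from \eqref{bad} and \eqref{rec} then have product at most $CN^{(s+2\epsilon)L}$. Thus
\[
J_j\le CN^{(s+2\epsilon)L}J_{j+L}+C\sum_{i\ge j}N^{(s+2\epsilon)(i-j)}E_i .
\]
Since $\Psi(t)\le t^{s_0}$, \eqref{alin} gives $J_i=O(N^{-i(1-\epsilon)s_0})$. So the first term tends to zero as $L\to\infty$, and
\[
|B\cap\{g>\lambda_j\}|\le J_j\le CN^{-jr_1}|B| .
\]
On $\{g\le\lambda_{j+1}\}$ we have $u_\lambda\le CN^{j(1+\epsilon)}$. Summing over $j$ gives $\int_Bu_\lambda^m\le C|B|$. \qed

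\subsection{Reduction of the defect}
We prove Theorem~\ref{red}. Frame-indifference gives $\Sc(0)=0$.

For an orthonormal basis $(\zeta_i)$ of $\R^n$, the matrices
\[
H_{ij}=\zeta_i\otimes\zeta_i-\zeta_j\otimes\zeta_j=(\zeta_i+\zeta_j)\odot(\zeta_i-\zeta_j)
\]
are simple shears. They span the elements of $X$ that are diagonal in this basis. So $X$ has a basis $H_1,\dots,H_d$ of simple shears. We scale it so that $\mathcal C=\{\sum t_iH_i:|t_i|\le1\}$ contains the unit ball.

For $A=\sum t_iH_i$, let $\nu_A$ be the law of $\sum\pm t_iH_i$ with independent fair signs. This is a shear laminate with barycentre $0$. It gives mass at least $2^{-d}$ to each of $A$ and $-A$.

\begin{lemma}\label{drift}
For every $\lambda\ge1$ and every unit $E\in X$ there is a shear laminate $\nu$ with barycentre $0$ such that
\[
E\cdot\int\Sc\,d\nu\ge c(n)\beta(\lambda)\phi(\lambda).
\]
It is supported in $\{|D|\le C(n)\lambda\}$ and uses at most $C(n)$ splittings.
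\end{lemma}

\begin{proof}
For a continuous $Y:\mathcal C\to X$, let $\Delta(Y)$ be the maximum of
\[
|\vartheta Y(A_1)+(1-\vartheta)Y(A_2)-Y(\vartheta A_1+(1-\vartheta)A_2)|
\]
over $\vartheta\in[0,1]$ and all $A_1,A_2\in\mathcal C$ that differ by a simple shear. Take $Y=\Sc(\lambda\,\cdot)$.

We first show that $\Delta(Y)\ge c\beta(\lambda)\phi(\lambda)$. Let $Q$ be the polynomial that is affine in each $t_i$ and agrees with $Y$ at the vertices of $\mathcal C$. Interpolating one variable at a time gives $|Y-Q|\le d\,\Delta(Y)$. Hence $\Delta(Q)\le(1+2d)\Delta(Y)$.

On the finite-dimensional space of such polynomials, the seminorm $\Delta$ vanishes only on affine maps. Indeed, if it vanishes, each component of the Hessian is a quadratic form that vanishes on all simple shears. Since $H_{ij}=H_{in}-H_{jn}$, polarization shows that the form vanishes on the span of the $H_{in}$. The basis $(\zeta_i)$ is arbitrary, so the form is zero.

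Consequently $|Y-L|\le C\Delta(Y)$ on $\mathcal C$ for some affine $L$. Average $R^TL(RDR^T)R$ over $R\in O(n)$. The result is a frame-indifferent affine map of $X$, hence a multiple of the identity. It is still within $C\Delta(Y)$ of $Y$ on the unit ball. This proves the lower bound for $\Delta(Y)$.

Let the maximum $\Delta(Y)$ be attained at $A=\vartheta A_1+(1-\vartheta)A_2$. Splitting the atom $A$ of $\nu_A$ into $A_1$ and $A_2$ changes the mean of $Y$ by at least $2^{-d}\Delta(Y)$. So for one of these two laminates, the mean $G$ of $Y$ has $|G|\ge2^{-d-1}\Delta(Y)$.

Conjugating that laminate by $R\in O(n)$ replaces $G$ by $RGR^T$. Choose $R$ so that $RGR^T$ and $E$ are diagonal in the same basis, with decreasing eigenvalues $g_i$ and $e_i$. Both have trace zero, so
\[
RGR^T\cdot E=\frac1{2n}\sum_{i,j}(g_i-g_j)(e_i-e_j)\ge\frac{(g_1-g_n)(e_1-e_n)}n\ge\frac{|G|}{n^2}.
\]
Finally, dilate the laminate by $\lambda$.
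\end{proof}

\begin{proof}[Proof of Theorem~\ref{red}]
We may assume $e(z)=|e(z)|E\ne0$. Let $K\ge2$ be a constant to be chosen. We split in three stages.
\begin{enumerate}
\item Split $\tau$ into $\Sc(D)$ and $\tau'=\Sc(D)+K\phi(\lambda)E$. The first atom has no defect. The second has mass $\mathfrak m=|e(z)|/(K\phi(\lambda))$.
\item In $(D,\tau')$, split $D$ according to $\nu_D$ translated by $D$. The point $0$ receives a fraction at least $2^{-d}$ of the mass.
\item Split $(0,\tau')$ according to Lemma~\ref{drift}.
\end{enumerate}
Let $\rho$ be the probability law of the shear rate $D'$ produced by the last two stages. The defect at $(D',\tau')$ is $\phi(\lambda)(KE+W)$, where $W=(\Sc(D)-\Sc(D'))/\phi(\lambda)$.

At $D$ and at all atoms of the second stage, $|\Sc|\le C\phi(\lambda/\Gamma)\le C\Gamma^{-a}\phi(\lambda)$. Hence
\[
|W|\le C,\qquad\int E\cdot W\,d\rho\le C\Gamma^{-a}-2c\epsilon,
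\]
with $C$ and $c>0$ independent of $K$ and $\Gamma$. Now use
\[
|KE+W|\le K+E\cdot W+|W|^2/(2K).
\]
Choosing first $K$ and then $\Gamma$ large, we obtain
\[
\int|e|\,d\nu\le\mathfrak m\,\phi(\lambda)(K-c\epsilon)=(1-c\epsilon/K)|e(z)| .
\]
The bounds on the support hold for large $\Gamma$. The first stage costs at most $2|e(z)|$, and the other two at most $C\mathfrak m\lambda$.
\end{proof}

\section{Proofs of main results}\label{sec:main}
The estimate in Theorem~\ref{main} is Theorem~\ref{apriori}. We prove its other assertions first.

\subsection{Existence. Step 1. Approximate problems}
Let $l=1+b$, and fix $s_0\in(1,l']$ with $f\in L^{s_0}$. By monotone operator theory, the problem with stress $\Sc+\epsilon|D|^{l-2}D$ and forcing $f\chi_{\{|f|\le k\}}$ has a solution in $W^{1,l}_0\times L^{l'}$. Testing with the solution and using Korn's inequality in $L^{1+a}$ gives $\epsilon\|\ve(v)\|_l^l\le C_k$. So the added stress tends to zero in $L^{l'}$ as $\epsilon\to0$. Moving it into the forcing, we obtain admissible solutions $(v_k,\pi_k)$ of \eqref{sys} with forcings $f_k\to f$ in $L^{s_0}$.

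Write $\Sc_k=\Sc(\cdot,\ve(v_k))$ and fix $s\in(1,s_0)$. By Theorem~\ref{apriori} and \eqref{conv}, a subsequence satisfies
\[
(\nabla v_k,\Sc_k,\pi_k)\rightharpoonup(\nabla v,\overline\Sc,\pi)\qquad\text{in }L^s(\Omega).
\]
It remains to show that $\overline\Sc=\Sc(\cdot,\ve(v))$.

We may assume $1+|f_k|\le h\in L^{s_0}(\Omega)$. Following \cite{BDS,BBS}, we take a weight adapted to the data, namely $\omega_0=(Mh)^{s_0-4}\in A_4$. Then $\int h^4\omega_0\le\int h^{s_0}$. Fix $j$ and let $E=\Omega\cap\{Mh\le j\}$. By Theorem~\ref{apriori} in $L^4_{\omega_0}$ and \eqref{conv}, both $\nabla v_k$ and $\Sc_k$ are bounded in $L^3(E)$.

\subsection{Existence. Step 2. Limit identification}
The following short argument replaces the biting div--curl lemma of \cite{BBS}. Put $A_k=\ve(v_k-v)$ and $B_k=\Sc_k-\overline\Sc$. For $\eta\in C_c^\infty(\Omega)$ we claim that
\begin{equation}\label{comp}
(I-P)(\eta A_k)\to0,\qquad P(\eta B_k)\to0\qquad\text{in }L^s .
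\end{equation}
Indeed, $v_k\to v$ in $L^s$. By \eqref{lin}, $\eta(v_k-v)$ therefore differs from a solenoidal field by $o(1)$ in $W^{1,s}_0$, which gives the first limit. Next, $T_k=B_k-(f_k-f)-(\pi_k-\pi)\mathrm{Id}$ is divergence-free and tends weakly to zero. So $\dv(\eta T_k)=T_k\nabla\eta\to0$ in $W^{-1,s}$, which gives the second.

Approximate $\chi_E$ by such $\eta$ and use H\"older's inequality. Then \eqref{comp} holds with $\chi_E$ in place of $\eta$, in $L^{\tilde s}$ for $1<\tilde s<s$. These sequences are bounded in $L^3$, so they tend to zero in $L^2$. By \eqref{pair}, $\int_EA_k\cdot B_k\to0$.

We conclude by Minty's argument. For $Y\in L^\infty(E;X)$ and $t>0$, monotonicity gives in the limit
\[
\int_E\big(\overline\Sc-\Sc(x,\ve(v)-tY)\big)\cdot Y\ge0 .
\]
Letting $t\to0$ yields $\overline\Sc=\Sc(\cdot,\ve(v))$ on $E$. The sets $E$ exhaust $\Omega$ up to a null set.

\subsection{Uniqueness}\label{sec:un}
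Increasing $\theta$ to $\frac12$ if necessary, we may assume that $f\in L^q(\Omega)$ with $q>2\theta\ge1$. For two admissible solutions, put
\[
H=\ve(v_1-v_2),\qquad T=\Sc(\cdot,\ve(v_1))-\Sc(\cdot,\ve(v_2)),\qquad h=1+|\ve(v_1)|+|\ve(v_2)| .
\]
Then $PH=H$ and $PT=0$. It suffices to show that $H,T\in L^2$. Indeed, \eqref{pair} then gives $\int T\cdot H=0$, and strict monotonicity gives $H=0$.

After decreasing $q$ slightly, Theorem~\ref{apriori} and \eqref{conv} give $h\in L^q$. Fix
\[
1<s<\min\{q,2\},\qquad2<m_*<q/\theta,\qquad r=m_*/(1-\theta m_*/q),
\]
and let $\Psi(t)=\min\{t^s,t^r\}$. Splitting a field $F$ at height $1$ shows that $\int\Psi(|PF|)\le C\int\Psi(|F|)$.

Let $\bar m=\sup\{m\le m_*:H\in L^m\}$, so that $\bar m>s$. Fix $m\in(s,\bar m)$. For small $\epsilon>0$, the function $W=h^\epsilon(|H|+h^\theta)$ lies in $L^m$.

Given $\lambda\ge1$, put $\Lambda=\lambda^{m_*/q}$ and $R=H-T/\mu_\Lambda$, so that $H=PR$. On $\{h\le\Lambda\}$, Assumption~\ref{U} gives $|R|\le\delta|H|+C_\delta\Lambda^\theta$. On $\{h>\Lambda\}$ we use that assumption with $h(x)$ in place of $\Lambda$. Since $\mu_h/\mu_\Lambda\le Ch^\epsilon$ by \eqref{alin}, we get $|R|\le CW$ there. Finally, $|\{h>\Lambda\}|\le C\lambda^{-m_*}$ and $(\Lambda^\theta/\lambda)^r=\lambda^{-m_*}$. By H\"older's inequality,
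\[
\int\Psi\Big(\frac{|H|}\lambda\Big)\le C\delta^s\int\Psi\Big(\frac{|H|}\lambda\Big)+C(\delta)\lambda^{-m_*}+C(W)\lambda^{-\Theta(m)},
\]
where $\Theta(m)=s+m_*(1-s/m)\le m_*$.

The left side is finite, so for small $\delta$ we can absorb the first term. Thus $|\{|H|>\lambda\}|\le C\lambda^{-\Theta(m)}$. Letting $m\to\bar m$ gives $\bar m\ge\Theta(\bar m)$. But
\[
\Theta(\bar m)-\bar m=(m_*-\bar m)(1-s/\bar m),
\]
so $\bar m=m_*>2$. We may therefore take $m=2$. Since $|H|+|T|\le CW$, we obtain $H,T\in L^2$. This proves Theorem~\ref{main}. \qed

Under \eqref{rem} with $q=2\theta>1$ the argument is shorter. We have $h\in L^q$, so $R=H-T/\mu$ satisfies $|R|\le Ch^\theta\in L^2$. Hence $H=PR$ and $T$ lie in $L^2$.

\subsection{Proof of Theorem~\ref{iff}}\label{sec:nec}
Theorem~\ref{main} shows that (i) implies (ii), and (ii) clearly implies (iii). We assume that (i) fails and disprove (iii).

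There are $\epsilon>0$ and blocks of arbitrarily large length $L$ on which $\beta(2^k)$ has mean at least $2\epsilon$. As $\beta$ is bounded, a fixed proportion of the indices in such a block have $\beta(2^k)\ge\epsilon$. Take $\gamma$ and $\Gamma$ from Theorem~\ref{red}. Discard the first half of those indices and thin out the rest. This leaves scales $\lambda_1<\dots<\lambda_J$ with
\[
\beta(\lambda_j)\ge\epsilon,\quad\lambda_{j+1}\ge\Gamma^{2/a}\lambda_j,\quad J\ge cL,\quad\lambda_1\ge2^{cL},\quad\lambda_J\le2^L\lambda_1,
\]
where $c>0$ does not depend on $L$.

Let $y=\phi(\lambda_1)$. Split $(0,0)$ into $(0,\pm\tau_0)$ with $|\tau_0|=y$. Then apply Theorem~\ref{red} to every atom, successively at $\lambda_1,\dots,\lambda_J$. The spacing ensures that the atoms of each generation satisfy the hypotheses for the next. The resulting laminate $\nu$ has
\[
\int|e|\,d\nu\le(1-\gamma)^{cL}y,\qquad|e|\le\Gamma2^{bL}y\quad\text{on its support}.
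\]
Define $q_0>1$ by $(1-\gamma)^c\,2^{b(q_0-1)}=1$. For $q<q_0$ we get $\int|e|^q\,d\nu=o(y^q)$ as $L\to\infty$. On the other hand, Jensen's inequality gives
\[
\int|\Sc(D)|\,d\nu\ge\int|\tau|\,d\nu-\int|e|\,d\nu\ge y-o(y).
\]

Apply Lemma~\ref{real} in any ball $B\subset\Omega$, and set
\[
v=w,\qquad f=\Sc(\ve(w))-T^\circ,\qquad\pi=-\tfrac1n\tr T .
\]
Then $\Sc(\ve(v))-f-\pi\,\mathrm{Id}=T$ is divergence-free and has mean zero. So $(v,\pi)$ solves \eqref{sys}, and $v,\pi,f$ have compact support in $B$. If the accuracy in Lemma~\ref{real} is high enough,
\begin{equation}\label{fail}
\fint_B\phi(|\nabla v|)\ge cy,\qquad\Big(\fint_B|f|^q\Big)^{1/q}=o(y),\qquad y\to\infty .
\end{equation}
Thus the estimate in (iii) fails for every $q\in(1,q_0)$. \qed

\subsection{Proof of Theorem~\ref{sharp}(a)}
Let $\lambda_1=4$ and $\lambda_{j+1}=2^{\lambda_j}$. Put $s(t)=1+\frac1{10}\sin^2(\pi\log_2t)$ on the intervals $[\lambda_j,2^j\lambda_j]$, and $s=1$ elsewhere. Then $\frac12\le(ts(t))'\le2$, so $\Sc$ is Lipschitz and strongly monotone with constant $\frac12$. We have $\beta(2^k)\ge c$ whenever $[2^{k-1},2^k]$ lies in one of the intervals. Hence Assumption~\ref{N} fails, although these $k$ have natural density zero.

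\emph{Admissible solutions are unique.} Let $v_1,v_2\in W^{1,m}_0$, $m>1$, be solutions. Define $H,T$ as in Section~\ref{sec:un}, and put $R=H-T$, so that $H=PR$. The field $R$ is the difference of the two terms $\ve(v_i)-\Sc(\ve(v_i))$. Let $R_j$ arise by restricting each term to $\{|\ve(v_i)|<\lambda_{j+1}\}$. For $1<l<m$,
\[
\|R_j\|_\infty\le2^j\lambda_j,\qquad\|R-R_j\|_l\le C\lambda_{j+1}^{1-m/l}.
\]
Put $H_j=PR_j$, $T_j=H_j-R_j$ and $\rho_j=|H-H_j|+|T-T_j|$. Then $\int T_j\cdot H_j=0$. Moreover,
\[
\tfrac12|H_j|^2\le T_j\cdot H_j+3\rho_j(|H_j|+|T_j|).
\]
This is trivial where $\rho_j>|H_j|$, and elsewhere it follows by expanding $T\cdot H\ge\frac12|H|^2$. By H\"older's inequality with exponents $l$ and $l'$,
\[
\|H_j\|_2^2\le C\lambda_{j+1}^{1-m/l}\,2^j\lambda_j\to0 .
\]
Since $H_j\to H$ in $L^l$, we conclude that $H=0$.

\emph{A forcing with no solution in $W^{1,q}_0$.} Let $1<q<q_0$. By \eqref{fail} there are solutions $(v_j,\pi_j,f_j)$ supported in a ball, with
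\[
y_j:=\Big(\fint|\nabla v_j|^q\Big)^{1/q}\ge2^j,\qquad\fint|f_j|^q\le2^{-j}y_j^q .
\]
The rescaling $v\mapsto\varrho\,v((\cdot-x_0)/\varrho)$ preserves the equation and these averages. For large $j$ we may thus place the solutions in disjoint balls $B_j\subset\Omega$ with $|B_j|=y_j^{-q}$.

Then $f=\sum f_j$ lies in $L^q$. The series $v=\sum v_j$ converges in $W^{1,m}_0$ for $m<q$, because $\|\nabla v_j\|_m^m\le y_j^{m-q}$. It defines an admissible solution with $\int|\nabla v|^q=\infty$. A solution in $W^{1,q}_0$ would be a second admissible solution, so none exists. \qed

\subsection{Proof of Theorem~\ref{sharp}(b)}
We make the linearization around a singular Couette flow carry a pathological solution of the type found by Serrin \cite{Ser}. Choose $\gamma\in(0,1/n)$ so small that
\[
q(1+\gamma)<2\theta,\qquad(1+\gamma)(2-1/\theta)<1,
\]
and set $\kappa=16\gamma^2/(3+\gamma^2)^2\in(0,1)$.

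\emph{The law.} Take $\chi\in C_c^\infty(\R)$ with $\chi(t)=t$ on $[-1,1]$ and $|\chi'|\le1$. Put
\[
ts(t)=t-(1-\kappa)\sum_{j\ge j_0}2^{j\theta}\chi\big(2^{-j\theta}(t-2^j)\big),
\]
with $j_0$ so large that the summands have disjoint supports in $[1,\infty)$. Then $\kappa\le(ts)'\le2$. So $\Sc$ is smooth, Lipschitz and strongly monotone, and \eqref{rem} holds with $\mu=1$.

For a unit $E\in X$, let $A_EH=H-(1-\kappa)(E\cdot H)E$. Let $t=2^j$ with $j\ge j_0$. On the ball of radius $t^\theta$ about $tE$, the derivative of $\Sc$ equals $A_E+O(t^{\theta-1})$. Therefore
\begin{equation}\label{linz}
|\Sc(tE+H)-\Sc(tE)-A_EH|\le Ct^{\theta-1}|H|\qquad\text{for }|H|\le t^\theta .
\end{equation}

\emph{A singular solution of the linearized system.} Assume $0\in\Omega$. Let $(r,\alpha)$ be polar coordinates in the $(x_1,x_2)$-plane, $\nabla^\perp=(\partial_2,-\partial_1,0,\dots,0)$ and $E(x)=\sqrt2\,e_r\odot e_\alpha$. For $\psi=r^{1-\gamma}\sin2\alpha$, the field $D=\ve(\nabla^\perp\psi)$ has components
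\[
D_{rr}=-D_{\alpha\alpha}=-2\gamma r^{-1-\gamma}\cos2\alpha,\qquad D_{r\alpha}=-\tfrac{3+\gamma^2}2r^{-1-\gamma}\sin2\alpha .
\]
The map $A_E$ multiplies $D_{r\alpha}$ by $\kappa$ and leaves the other components unchanged. Put $k_1=-2\gamma$, $k_2=-\kappa(3+\gamma^2)/2$ and $p=k_3r^{-1-\gamma}\cos2\alpha$. The field $\Sigma=A_ED-p\,\mathrm{Id}$ is divergence-free for $r>0$ exactly when
\[
(1+\gamma)k_3+(1-\gamma)k_1+2k_2=0,\qquad(1-\gamma)k_2+2(k_1+k_3)=0 .
\]
Eliminating $k_3$ leaves $4\gamma k_1=(3+\gamma^2)k_2$, which is our choice of $\kappa$. As a distribution in the plane, $\dv\Sigma$ is then supported at the origin and homogeneous of the non-integer degree $-2-\gamma$. Hence it vanishes.

Let $\eta\in C_c^\infty(\Omega)$ equal $1$ near $0$, and put $w=\nabla^\perp(\eta\psi)$. Then $w\in W^{1,q}_0\setminus W^{1,2}$ and $|\ve(w)|\le C_0r^{-1-\gamma}$. We have $\ve(w)-\eta D\in L^2$. Since $\gamma<1/n$, the Sobolev embedding gives $\Sigma\nabla\eta\in W^{-1,2}$. Consequently
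\begin{equation}\label{hm}
\dv\big(A_E\ve(w)-\eta p\,\mathrm{Id}\big)\in W^{-1,2}(\Omega).
\end{equation}

\emph{The background flow.} Let $t(r)$ be the least $2^j$, $j\ge j_0$, with $2^{j\theta}\ge C_0r^{-1-\gamma}$. On $\Omega$ it is comparable to $r^{-(1+\gamma)/\theta}\in L^q$. Define $\psi_1(r)$ by
\[
\psi_1'(r)=\sqrt2\,r\int_r^1t(\varrho)\,\frac{d\varrho}\varrho .
\]
Then $\psi_1\in W^{2,q}(\Omega)$ and $\ve(\nabla^\perp\psi_1)=t(r)E$. Take $\eta_1\in C_c^\infty(\Omega)$ equal to $1$ near the support of $\eta$. Then $v_1=\nabla^\perp(\eta_1\psi_1)$ solves \eqref{sys} with $f=\Sc(\ve(v_1))\in L^q$ and zero pressure.

\emph{The second solution.} By \eqref{linz},
\[
|\Sc(\ve(v_1+w))-f-A_E\ve(w)|\le Cr^{-(1+\gamma)(2-1/\theta)}\in L^2(\Omega).
\]
Together with \eqref{hm}, this shows that $\ell(\varphi)=\int(\Sc(\ve(v_1+w))-f)\cdot\nabla\varphi$ is bounded in the $W^{1,2}$ norm on solenoidal test functions. Since $\Sc$ is Lipschitz and strongly monotone, there is a solenoidal $w_1\in W^{1,2}_0$ with
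\[
\int\big(\Sc(\ve(v_1+w+w_1))-\Sc(\ve(v_1+w))\big)\cdot\nabla\varphi=-\ell(\varphi)
\]
for all such $\varphi$. Thus $v_2=v_1+w+w_1\in W^{1,q}_0$ solves \eqref{sys} with the same $f$ and a pressure in $L^q$. It differs from $v_1$ because $w\notin W^{1,2}$. \qed

\subsection{Proof of Theorem~\ref{free}}
If $\beta(\lambda)\to0$, Theorem~\ref{main} applies. So assume that $\beta(\lambda)\ge\epsilon$ for an unbounded set of $\lambda$. For the second assertion we may assume this for all large $\lambda$. Replacing $f$ by $Pf$ changes only the pressure, so we take $f$ to be $X$-valued.

Let $m=1$ for the first assertion and $m=q$ for the second. For $z=(D,\tau)$, put
\[
[z]=1+\phi(|D|)+|\tau|,\qquad V(z)=|e(z)|\,[z]^{m-1}.
\]
Fix a large $C_0$. Choose $\lambda(z)$, locally bounded in $z$, with $\beta(\lambda)\ge\epsilon$ and $\phi(\lambda)\ge C_0[z]$. If $m>1$, choose it with $\phi(\lambda)=C_0[z]$. Theorem~\ref{red} provides laminates $\nu_z$. If $m>1$, they are supported in $\{[z']\le C_1[z]\}$. So, for $m=1$ or $m$ close to $1$,
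\[
\int V\,d\nu_z\le(1-\gamma/2)V(z),\qquad\cost(\nu_z)+\int|\tau'-\tau|^m\,d\nu_z\le CV(z).
\]
The bound on the cost uses $\phi(\lambda)\ge c\lambda$.

Let $v,T\in C_c^\infty(\Omega)$ be divergence-free, with $T$ symmetric. Put $z(x)=(\ve(v),f+T^\circ)$ and $\mathcal V(v,T)=\int_\Omega V(z(x))\,dx$. We claim that there are $w,T_1$ of the same kind with
\begin{equation}\label{step}
\begin{gathered}
\mathcal V(v+w,T+T_1)\le(1-\gamma/4)\,\mathcal V(v,T),\\
\int_\Omega\big(|\nabla w|+|T_1|+|T_1^\circ|^m\big)\le C\,\mathcal V(v,T).
\end{gathered}
\end{equation}
We may assume $\mathcal V(v,T)>0$.

Suppose first that $f\in C_c(\Omega)$. Cover the support of $z$, up to a null set, by small disjoint cubes in $\Omega$. In each cube apply Lemma~\ref{real} to the laminate $\nu_z$ belonging to its centre. All states stay in a fixed bounded set, on which $V$ is uniformly continuous. For a fine cover we get \eqref{step}, even with the factor $1-\gamma/3$.

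For general $f$, apply this to some $\tilde f\in C_c(\Omega)$ close to $f$ in $L^m$, and use
\[
|V(D,\tau+h)-V(D,\tau)|\le C|h|\,([z]+|h|)^{m-1}.
\]
The resulting error tends to zero with $\|f-\tilde f\|_m$. Indeed, for $m>1$ the construction increases $[z]$ at most by a fixed factor. This proves the claim.

Iterate \eqref{step}, starting from $v=0$ and $T=0$. The velocities converge in $W^{1,1}_0$ to some $v$, the fields $T$ converge in $L^1$, and the defects tend to zero in $L^1$. Along a subsequence all of them converge almost everywhere. Hence
\[
\Sc(\ve(v))=f+T^\circ,\qquad\dv T=0,\qquad\|T^\circ\|_m\le C\,\mathcal V(0,0)^{1/m}\le C(1+\|f\|_m).
\]
So $v$ and $\pi=-\frac1n\tr T$ solve \eqref{sys}. For $m=q$, the bound on $\pi$ follows from the de Rham--Ne\v{c}as theorem. \qed

\end{document}
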